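\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conjecture}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sR}{\mathscr R}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\ket}{\textup{k\'et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
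\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Vanishing of completed cohomology via Ax's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the completed cohomology of any Shimura variety,
with or without compact support, is zero above the middle degree. This was
proved rationally by Rodr\'iguez Camargo and integrally by He. We obtain the
integral statement, for every prime, with an elementary estimate on traces
in place of geometric Sen theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. The purpose of this paper is to give a simpler proof of the
vanishing theorem for $p$-adically completed cohomology of Rodr\'iguez Camargo
\cite[Theorem 1.1.3]{RC}, in the stronger integral form due to He \cite{He}.
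We quote two deep results of $p$-adic Hodge theory on which both earlier
proofs also depend: the primitive comparison theorem, and the de Rham
comparison for automorphic local systems \cite{LZ,DLLZ}. The other tools are
Ax's approximation lemma, the basic theory of perfectoid spaces, and the
classical description of the Baily--Borel boundary.

\subsection{Main results}

Consider a Shimura datum $(\G,X)$, and put $d=\dim_{\mathbb C}X$. Write
$\Sh_K$ for the Shimura variety of neat level $K$, and fix a compact open
subgroup $K^p\subset\G(\mathbb A^{\infty,p})$.

\begin{definition}[\cite{Em}]
For $?\in\{\emptyset,c\}$, the completed cohomology of tame level $K^p$ is
\[
\widetilde H^i_?(K^p,\Z_p)=\varprojlim_s\varinjlim_{K_p\subset\G(\Q_p)}
H^i_?(\Sh_{K^pK_p}(\mathbb C),\Z/p^s).
\]
\end{definition}

\begin{conjecture}[Calegari--Emerton \cite{CE}]\label{Conj}
Both groups vanish for $i>d$.
\end{conjecture}

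Scholze \cite{Sch15} treated $\widetilde H^i_c$ for data of Hodge type, by
showing that the Shimura variety becomes perfectoid at infinite level. Hansen
and Johansson \cite{HJ} extended this to pre-abelian type, and passed from
$\widetilde H^i_c$ to $\widetilde H^i$ by a topological study of the boundary.
Perfectoidness for general data has recently been obtained for large $p$, by
means of integral models \cite{Nath,Par}.

For general data and all $p$, Rodr\'iguez Camargo \cite{RC}, building on work
of Pan \cite{Pan}, proved the conjecture after inverting $p$. He computes the
geometric Sen operator of the toroidal tower, and uses it to describe the
locally analytic vectors of completed cohomology. He Tongmu \cite{He} then
combined that computation with a Sen theory over valuation rings to show that
the residue fields at infinite level are perfectoid, and deduced the full
conjecture. We prove the same statement directly.

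\begin{theo}[Theorem \ref{TheoMain}]\label{TheoIntro}
Conjecture \ref{Conj} holds for every Shimura datum and every $p$. In
particular
$\widetilde H^i(K^p,\Z_p)[\frac1p]=\widetilde H^i_c(K^p,\Z_p)[\frac1p]=0$ for
$i>d$.
\end{theo}

The center of the argument is a statement about a single field.

\begin{prop}[Proposition \ref{PropField}]\label{PropIntro}
Let $F/\mathbb C_p$ be a complete valued field which has a
$\Z_p^r$-extension with perfectoid completion. Suppose that every continuous
homomorphism $\Z_p^r\to\Z_p$ has the form $\sigma\mapsto\sigma z-z$ for some
$z$ in the completed algebraic closure of $F$. Then $F$ is perfectoid.
\end{prop}

Indeed, approximating the elements $z$ by Ax's lemma produces elements of
trace $1$ and bounded size in all layers of the tower. Hence the traces
between high layers have norm close to $1$, and approximate $p$-th roots
descend to a finite layer.

We apply this to a residue field $F$ of the infinite level Shimura variety,
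and to the tower of $p$-power roots of local coordinates. The elements $z$ are
read off from the de Rham comparison isomorphism by linear algebra, using only
that the Higgs field is injective. The vanishing of $\widetilde H^i_c$ then
follows by Scholze's method. It holds with arbitrary constructible
coefficients, which makes the passage to $\widetilde H^i$ short.

Thus the proof uses no Sen operator, no locally analytic or solid
representation theory, and no Hodge--Tate period map. It also avoids the
differentials and Faltings extensions of valuation rings and the local
uniformization theorem of \cite{He}. Toroidal compactifications and log adic
spaces enter only through the proof of the theorem that we quote from
\cite{DLLZ}.

\begin{remark}[Origin of the ideas]
The insight that perfectoid residue fields suffice is He's, and Proposition
\ref{PropIntro} is a variant of his criterion \cite[Theorem 4.23]{He}. Our
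contribution is its proof, and the direct verification of its hypothesis in
Theorem \ref{TheoPointwise}. Measuring ramification by traces goes back to
Tate \cite{Tate}. Lemma \ref{LemExp} is a standard formula of the $p$-adic
Simpson correspondence, cf.\ \cite{Fal,LZ}. Section \ref{SubsecVanishing}
follows \cite[Section IV.2]{Sch15}, and Section \ref{SubsecBoundary} is a
shortened form of the boundary argument of \cite{HJ}.
\end{remark}

\subsection{Overview of the paper}

Section \ref{SecPrelim} states the general $p$-adic results that we quote, and
proves two lemmas. Section \ref{SecPerf} contains the criterion for fields and
its consequences for de Rham local systems. Theorem \ref{TheoIntro} is proved
in Section \ref{SecShimura}. Section \ref{SecSen} is a complement, not needed
for Theorem \ref{TheoIntro}, in which we recover the formula for the geometric
Sen operator \cite[Theorem 1.1.4]{RC}. The results of \cite{RC} on the sheaf
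of locally analytic functions are bypassed, and we do not reprove them.

\section{Preliminaries}\label{SecPrelim}

Put $C=\mathbb C_p$. An $\OO_C$-module is \emph{almost zero} if the maximal
ideal $\mathfrak m\subset\OO_C$ kills it. A \emph{complete field} is an
extension $F$ of $C$ which is complete for a real absolute value extending
that of $C$. We write $G_F=\Gal(\overline F/F)$. A \emph{variety} is a
separated scheme of finite type over a field.

\subsection{Perfectoid fields}

A complete field $F$ is perfectoid if every element of $\OO_F/p$ is a $p$-th
power. We use the following results.

\begin{itemize}
\item[(F1)] (Ax's lemma \cite[Proposition 1]{Ax}.) Let $F$ be a complete
field, $z\in\widehat{\overline F}$ and $\delta>0$. If
$|\sigma z-z|\le\delta$ for all $\sigma\in G_F$, then
$|z-w|\le|p|^{-2}\delta$ for some $w\in F$. Ax proves this for
$z\in\overline F$, with $p/(p-1)^2\le2$ in place of $2$, and the general case
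follows by density.
\item[(F2)] Tilting is an equivalence between perfectoid fields over $C$ and
over $C^\flat$. The finite extensions of a perfectoid field are perfectoid,
and correspond to those of its tilt, with the same degrees
\cite[Theorems 3.7 and 5.2]{Sch12}.
\item[(F3)] The completed residue fields of a perfectoid space are perfectoid
\cite[Corollary 6.7]{Sch12}.
\end{itemize}

The next lemma is known, cf.\ \cite[Theorem 3.3.25]{KL}.

\begin{lem}\label{LemDescent}
If $F'/F$ is a finite extension of complete fields, then $F$ is perfectoid if
and only if $F'$ is.
\end{lem}

\begin{proof}
By (F2) we need only treat the case where $F'$ is perfectoid and $F'/F$ is
Galois, say with group $G$. The field $E=(F'^\flat)^G$ is complete, perfect
and contains $C^\flat$, so it is perfectoid. Its untilt $E^\sharp\subset F'$
is fixed by $G$ by functoriality, so $E^\sharp\subset F$. As
$[F':E^\sharp]=[F'^\flat:E]\le|G|=[F':F]$, we get $F=E^\sharp$.
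\end{proof}

\subsection{\'Etale cohomology of adic spaces}

Let $\overline Y$ be a proper variety over $C$, let $\mathcal Y$ be its adic
space, and let $\lambda:\mathcal Y_{\et}\to|\mathcal Y|$ be the projection to
the underlying topological space. For a point $x$ we write $(k_x,k_x^+)$ for
its completed residue field.

\begin{itemize}
\item[(E1)] (Primitive comparison \cite[Theorem 3.13]{SchSurvey}.) For a
constructible $\Fp$-sheaf $\sG$ on $\overline Y$, the natural map
\[
H^i_{\et}(\overline Y,\sG)\otimes\OO_C/p\to
H^i_{\et}(\mathcal Y,\sG\otimes\OO^+/p)
\]
has almost zero kernel and cokernel.
\item[(E2)] The space $|\mathcal Y|$ has cohomological dimension at most
$\dim\overline Y$ \cite[Proposition 2.5.8]{dJvdP}.
\item[(E3)] For an abelian sheaf $\sG$ on $\mathcal Y_{\et}$ one has
$(R^b\lambda_*\sG)_x=H^b_{\et}(\Spa(k_x,k_x^+),\sG)$. This is
\cite[Corollary 2.4.6]{Hub} for the system of affinoid neighborhoods of $x$.
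\item[(E4)] Let $Z_0\leftarrow Z_1\leftarrow\cdots$ be finite \'etale
surjections of strongly noetherian affinoid adic spaces over $C$, whose limit
is affinoid perfectoid. For an $\Fp$-local system $\sF$ on $Z_0$ and $b>0$,
the module $\varinjlim_sH^b_{\et}(Z_s,\sF\otimes\OO^+/p)$ is almost zero
\cite[Lemmas 3.16 and 4.12]{Sch13}.
\end{itemize}

\subsection{De Rham local systems and their Higgs fields}\label{SubsecdR}

Let $L/\Q_p$ be a finite extension inside $C$, and let $\mathcal X$ be a
smooth rigid space of dimension $d$ over $L$. A $\Z_p$-local system $\LL$ on
$\mathcal X$ is \emph{de Rham} \cite[Definition 8.3]{Sch13} if there are a
filtered vector bundle $\mathscr E$, with an integrable connection $\nabla$
satisfying Griffiths transversality, and an isomorphism of pro-\'etale sheaves
\begin{equation}\label{eqdR}
\LL\otimes_{\Z_p}\OO\mathbb B_{\dR}\cong
\mathscr E\otimes_{\OO}\OO\mathbb B_{\dR}
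\end{equation}
that respects filtrations and connections. The \emph{Higgs field} of $\LL$ is
the linear map
\[
\theta=\gr\nabla:\mathcal T_{\mathcal X}\to\mathscr End(\gr\mathscr E).
\]
Its values commute with each other and lower the degree by one. We call
$\theta$ \emph{injective} if it is injective on the fiber at every point.

The space $\mathcal X$ is covered by affinoids $U=\Spa(A,A^\circ)$ on which
the $\gr^j\mathscr E$ are free and which have a toric chart
$T_1,\dots,T_d\in A^\times$, that is, a map to the affinoid torus which is a
composite of rational embeddings and finite \'etale maps. Put
\[
H=(\gr\mathscr E)(U),\qquad \theta_i=\theta(T_i\,\partial/\partial T_i).
\]
Fix compatible primitive roots of unity $\zeta_{p^n}$, and let
$t\in B_{\dR}^+$ be the corresponding period. Adjoining all $T_i^{1/p^n}$
gives an affinoid perfectoid cover $U_\infty\to U_{\overline L}$. Its group is
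$\Z_p^d$, where $\gamma$ multiplies $T_i^{1/p^n}$ by $\zeta_{p^n}^{\gamma_i}$.

Let $V_i\in\gr^0\OO\mathbb B_{\dR}(U_\infty)$ be the class of
$t^{-1}([T_i^\flat]/T_i-1)$. By
\cite[Proposition 6.10 and Corollary 6.15]{Sch13}, over $U_\infty$ we have
\begin{equation}\label{eqOC}
\begin{gathered}
\gr^j\OO\mathbb B_{\dR}=t^j\,\Oh[V_1,\dots,V_d],\qquad
\gamma V_i=V_i+\gamma_i,\\
\gr\nabla=-t^{-1}\sum_i\frac{\partial}{\partial V_i}\otimes\frac{dT_i}{T_i}.
\end{gathered}
\end{equation}

\begin{lem}\label{LemExp}
Over $U_\infty$ there is an $\Oh$-linear isomorphism
$\alpha:H\otimes_A\Oh\to\LL\otimes_{\Z_p}\Oh$ such that
\[
\gamma(\alpha(h))=\alpha\Big(\exp\big(\textstyle\sum_i\gamma_i\theta_i\big)h\Big)
\qquad(h\in H,\ \gamma\in\Z_p^d).
\]
\end{lem}

\begin{proof}
Take $\gr^0$ of \eqref{eqdR}, and identify $\gr^j\mathscr E\otimes t^{-j}$
with $\gr^j\mathscr E$. We get a $\Z_p^d$-equivariant isomorphism
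$\LL\otimes\Oh[V]\cong H\otimes_A\Oh[V]$. Compatibility with the connections
says that $\partial/\partial V_i$ on the left corresponds to
$\partial/\partial V_i-\theta_i$ on the right. The common kernel of these
operators is $\LL\otimes\Oh$ on the left. On the right it is
$\exp(\sum V_i\theta_i)(H\otimes_A\Oh)$, since the $\theta_i$ are commuting
nilpotent operators. Put $\alpha=\exp(\sum V_i\theta_i)$ and use
$\gamma V_i=V_i+\gamma_i$.
\end{proof}

\section{Perfectoid residue fields}\label{SecPerf}

\subsection{A criterion for fields}

\begin{prop}\label{PropField}
Let $F$ be a complete field, and let $F_\infty/F$ be a Galois extension with
group $\Pi\cong\Z_p^r$, $r\ge0$, whose completion is perfectoid. Suppose that
for every continuous homomorphism $c:\Pi\to\Z_p$ there is
$z\in\widehat{\overline F}$ with $\sigma z-z=c(\sigma)$ for all
$\sigma\in G_F$. Then $F$ is perfectoid.
\end{prop}

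\begin{proof}
Let $F_n$ be the fixed field of $p^n\Pi$. For $m\ge n$ let $\tau(m,n)\le1$ be
the operator norm of $\Tr_{F_m/F_n}$.

\textit{Step 1.} We show that $\tau(n,0)\ge|p|^{2r}$ for all $n$. Let
$c_1,\dots,c_r$ be the coordinates of $\Pi$, let $z_1,\dots,z_r$ be
corresponding elements of $\widehat{\overline F}$, and choose
$\sigma_i\in G_F$ with $c_i(\sigma_i)=1$. The fixed field $F_{n,i}$ of
$c_i^{-1}(p^n\Z_p)$ is cyclic of degree $p^n$ over $F$. The group
$G_{F_{n,i}}$ moves $z_i$ by at most $|p|^n$, so (F1) gives $w_i\in F_{n,i}$
with $|z_i-w_i|\le|p|^{n-2}$. Put
\[
\beta_i=\frac{1-(\sigma_iw_i-w_i)}{p^n}=\frac{(\sigma_i-1)(z_i-w_i)}{p^n}.
\]
The first expression shows that $\beta_i\in F_{n,i}$ and
$\Tr_{F_{n,i}/F}\beta_i=1$. The second shows that $|\beta_i|\le|p|^{-2}$. As
$\Gal(F_n/F)=\prod_i\Gal(F_{n,i}/F)$, the element
$\beta_1\cdots\beta_r\in F_n$ has trace $1$. Its absolute value is at most
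$|p|^{-2r}$, whence the claim.

\textit{Step 2.} Transitivity of traces gives
$\tau(m,0)\le\tau(m,n)\tau(n,0)$. So $\tau(n,0)$ decreases to a limit $\tau$,
which is positive by Step 1, and $\tau(m,n)\ge\tau/\tau(n,0)$. Choose
$\varpi\in C$ with $\varpi^{2p}=p$, and fix $n$ with
$\tau/\tau(n,0)>|\varpi|$. Then every $F_m$ with $m\ge n$ contains an element
$\beta$ with
\begin{equation}\label{eqBeta}
\Tr_{F_m/F_n}\beta=1,\qquad|\beta|\le|\varpi|^{-1}.
\end{equation}

\textit{Step 3.} We show that $F_n$ is perfectoid, which suffices by Lemma
\ref{LemDescent}. Let $x\in\OO_{F_n}$. Since $\widehat{F_\infty}$ is
perfectoid, there are $m\ge n$ and $y\in\OO_{F_m}$ with $y^p\equiv x\bmod p$.
For $\sigma\in\Gal(F_m/F_n)$ we have $(\sigma y-y)^p\equiv0\bmod p$, that is,
$|\sigma y-y|\le|\varpi|^2$. Take $\beta$ as in \eqref{eqBeta} and put
$y_0=\Tr_{F_m/F_n}(\beta y)$. Then
\[
|y_0-y|=\Big|\sum_\sigma\sigma(\beta)(\sigma y-y)\Big|\le|\varpi|.
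\]
Hence $x=y_0^p+\varpi^px_1$ with $y_0,x_1\in\OO_{F_n}$. The same argument
gives $y_1\in\OO_{F_n}$ with $x_1\equiv y_1^p\bmod\varpi^p$. Therefore
$x\equiv(y_0+\varpi y_1)^p\bmod p$.
\end{proof}

\subsection{Local systems with injective Higgs field}

\begin{definition}
Let $\LL$ be a $\Z_p$-local system on a variety $Y$ over $C$. For a point $x$
of the adic space of $Y$, let $k_x(\LL)\subset\overline{k_x}$ be the fixed
field of the kernel of the action of $G_{k_x}$ on the stalk
$\LL_{\overline x}$. We call $\LL$ \emph{pointwise perfectoid} if the
completion of $k_x(\LL)$ is perfectoid for every $x$.
\end{definition}

This property depends only on $\LL[\frac1p]$. By Lemma \ref{LemDescent}, it
holds for $\LL$ if and only if it holds for the pullback of $\LL$ along a
given finite \'etale surjection.

\begin{theo}\label{TheoPointwise}
Let $Y$ be a smooth variety over $L$, and let $\LL$ be a $\Z_p$-local system
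on $Y$ whose analytification is de Rham with injective Higgs field. Then the
pullback of $\LL$ to $Y_C$ is pointwise perfectoid.
\end{theo}

\begin{proof}
Let $x$ be a point of the adic space of $Y_C$, lying over a chart $U$ as in
Section \ref{SubsecdR}. Write $k=k_x$ and $\Omega=\widehat{\overline k}$, and
let $F\subset\Omega$ be the completion of $k(\LL)$. By Krasner's lemma,
$G_F=\Gal(\overline k/k(\LL))$. Choose a basis of $\LL_{\overline x}$, say of
$N$ elements, and compatible roots $T_i(x)^{1/p^n}\in\overline k$. These roots
generate a Galois extension $F_\infty/F$. Their Kummer characters
$c=(c_1,\dots,c_d):G_F\to\Z_p^d$ identify its group with a closed subgroup
$\Pi\cong\Z_p^r$ of $\Z_p^d$. We verify the hypotheses of Proposition
\ref{PropField}.

\textit{Step 1.} We specialize Lemma \ref{LemExp} at $x$. The object
$\widetilde U=U_\infty\times_U\Isom(\Z_p^N,\LL)$ is pro-finite \'etale over
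$U_\infty$, so it is affinoid perfectoid \cite[Section 4]{Sch13}. Put
$B=\Oh(\widetilde U)$, with $\Z_p^d$ acting through the first factor. The
tautological basis of $\LL$ identifies $(\LL\otimes\Oh)(\widetilde U)$ with
$B^N$, with the coordinatewise action.

Our choices lift $\overline x$ to $\widetilde U$, and so define a continuous
homomorphism $\phi:B\to\Omega$. Its completed residue field is
$\widehat{F_\infty}$, which is thus perfectoid by (F3). Since $G_F$ fixes the
basis of $\LL_{\overline x}$, we have $\sigma\circ\phi=\phi\circ c(\sigma)$
for $\sigma\in G_F$. Write $H\otimes_Ak=\bigoplus_jH^j$. Base change of
$\alpha$ along $\phi$ gives an isomorphism
$\alpha_x:\bigoplus_jH^j\otimes_k\Omega\to\Omega^N$ such that
\begin{equation}\label{eqPoint}
\sigma(\alpha_x(h))=
\alpha_x\Big(\exp\big(\textstyle\sum_ic_i(\sigma)\theta_i\big)h\Big)
\qquad(h\in H\otimes_Ak,\ \sigma\in G_F),
\end{equation}
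where $G_F$ acts on $\Omega^N$ coordinatewise.

\textit{Step 2.} Let $M\subset k^d$ be the $k$-subspace of those $(a_i)$ for
which $\sum a_ic_i$ has the form $\sigma\mapsto\sigma z-z$ with $z\in\Omega$.
We claim that $(\ell(\theta_ih))_i\in M$ for all $j$, all $h\in H^j$ and all
linear forms $\ell:H^{j-1}\to k$.

By \eqref{eqPoint}, the subspace $W=\alpha_x(H^{<j}\otimes_k\Omega)$ is stable
under $G_F$, and the linear form on $W$ that applies $\ell$ to the component
of degree $j-1$ is equivariant. Choose a complement of $W$ in $\Omega^N$
spanned by standard basis vectors. It is also stable under $G_F$. Extending by
zero on it, we get an equivariant linear form
$\widetilde\ell:\Omega^N\to\Omega$. For $z=\widetilde\ell(\alpha_x(h))$,
equation \eqref{eqPoint} gives
\[
\sigma z-z=\widetilde\ell\big(\sigma(\alpha_x(h))-\alpha_x(h)\big)
=\sum_ic_i(\sigma)\,\ell(\theta_ih),
\]
because the higher terms of the exponential have degree less than $j-1$. This
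proves the claim.

If $(b_i)\in k^d$ is orthogonal to $M$, the claim shows that
$\sum b_i\theta_i=0$ on $H\otimes_Ak$. The Higgs field is injective, so all
$b_i$ vanish. Hence $M=k^d$. Every continuous homomorphism $\Pi\to\Z_p$ is a
$\Q_p$-linear combination of the $c_i$, so Proposition \ref{PropField}
applies.
\end{proof}

\subsection{Cohomology with compact support}\label{SubsecVanishing}

\begin{prop}\label{PropVanishing}
Let $\LL$ be a pointwise perfectoid local system of rank $N$ on a variety $Y$
over $C$, and let $\pi_s:Y(s)=\Isom((\Z/p^s)^N,\LL/p^s)\to Y$. For every
constructible $\Fp$-sheaf $\sF$ on $Y$ we have
\[
\varinjlim_sH^i_{\et,c}(Y(s),\pi_s^*\sF)=0\qquad\text{for }i>\dim Y.
\]
\end{prop}

\begin{proof}
Choose a dense open immersion $j:Y\to\overline Y$ into a proper variety, with
adic space $\mathcal Y$. On $\mathcal Y_{\et}$ consider
\[
\sG=\varinjlim_s\,(j_!\pi_{s*}\pi_s^*\sF)\otimes\OO^+/p.
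\]
Cohomology on $\mathcal Y_{\et}$ commutes with filtered colimits. So by (E1),
$H^i_{\et}(\mathcal Y,\sG)$ is almost isomorphic to the tensor product of
$\OO_C/p$ with the colimit in the statement. A nonzero free $\OO_C/p$-module
is not almost zero. By (E2) and the Leray spectral sequence, it is therefore
enough to show that the stalks of $R^b\lambda_*\sG$ are almost zero for $b>0$.

By (E3), the stalk at $x$ is the cohomology of $\sG$ on $Z=\Spa(k_x,k_x^+)$.
If $x$ lies over $\overline Y\setminus Y$, then $\sG|_Z=0$. Otherwise the
stalk is
\begin{equation}\label{eqStalk}
\varinjlim_sH^b_{\et}(Z\times_YY(s),\sF\otimes\OO^+/p).
\end{equation}
Here we used that $\OO^+_{\mathcal Y}/p$ pulls back to $\OO^+_Z/p$, as one
sees on geometric stalks. The sheaf $\sF|_Z$ is a local system, since it comes
from the spectrum of $k_x$.

Let $k_s/k_x$ be the extension cut out by $\LL/p^s$, let $k_s^+$ be the
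integral closure of $k_x^+$ in it, and put $Z_s=\Spa(k_s,k_s^+)$. Then
$Z\times_YY(s)$ is a finite disjoint union of copies of $Z_s$, and on each
component the transition maps are isomorphic to $Z_{s'}\to Z_s$. By hypothesis
$\varprojlim Z_s$ is affinoid perfectoid. By (E4), any class in
\eqref{eqStalk}, multiplied by any element of $\mathfrak m$, vanishes on all
components at some finite level. So \eqref{eqStalk} is almost zero.
\end{proof}

\section{Completed cohomology of Shimura varieties}\label{SecShimura}

\subsection{Set up}

Fix an isomorphism $\mathbb C\cong\overline\Q_p$, and use it to base change
complex varieties to $C$. For finite constructible coefficients, with or
without compact support, Betti cohomology then agrees with \'etale cohomology
over $C$.

By a \emph{Hermitian pair} $(\G,D)$ we mean an adjoint group $\G$ over $\Q$,
possibly trivial, together with a connected component $D$ of a Shimura datum
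for $\G$. For a neat arithmetic subgroup $\Gamma\subset\G(\Q)^+$, the quotient
$\Gamma\backslash D$ is a smooth quasi-projective variety. Inclusions of such
groups induce finite \'etale morphisms \cite{BB}.

\begin{definition}
A \emph{$p$-tower} in a linear algebraic group $\mathbf H$ over $\Q$ is a
sequence $\Gamma_0\supset\Gamma_1\supset\cdots$ of neat arithmetic subgroups
of $\mathbf H(\Q)$, all normal in $\Gamma_0$, such that each neighborhood of
$1$ in $\mathbf H(\Q_p)$ contains some $\Gamma_n$.
\end{definition}

The intersection of a $p$-tower with an algebraic subgroup is a $p$-tower, and
so is its image under a surjection of algebraic groups. In Sections
\ref{SubsecCompact} and \ref{SubsecBoundary} we fix a Hermitian pair $(\G,D)$
of dimension $d$ and a $p$-tower $(\Gamma_n)$ contained in $\G(\Q)^+$. We put
$Y_n=\Gamma_n\backslash D$ and $\g=\Lie\G$.

\subsection{The interior}\label{SubsecCompact}

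The only arithmetic property of Shimura varieties that we need is the
following case of \cite[Theorems 1.2 and 3.9]{LZ} and
\cite[Theorem 5.3.1]{DLLZ}.

\begin{itemize}
\item[(S)] Let $K\subset\G(\mathbb A^\infty)$ be neat, and base change the
canonical model $\Sh_K$ to a finite extension $L\subset\overline\Q_p$ of
$\Q_p$ containing the reflex field. The \'etale local system attached to
$\g_{\Q_p}$ is de Rham. Its filtered connection is algebraic, and over
$\overline\Q_p\cong\mathbb C$ it is the one underlying the variation of Hodge
structure attached to $\g$.
\end{itemize}

\begin{prop}\label{PropCompact}
Let $\sF$ be a constructible $\Fp$-sheaf on $Y_0$, and let $i>d$. The pullback
$H^i_c(Y_0,\sF)\to H^i_c(Y_n,\sF)$ is zero for $n\gg0$.
\end{prop}

\begin{proof}
At a point of $D$ the tangent space is
$\g_{\mathbb C}/\mathrm{Fil}^0=\gr^{-1}\g_{\mathbb C}$, by the Borel
embedding. A vector $\xi$ in it moves the Hodge filtration by $\ad\xi$. So the
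Higgs field of the variation attached to $\g$ is $\xi\mapsto\ad\xi$, which is
injective because $\g$ has trivial center. By (S) and Theorem
\ref{TheoPointwise}, the adjoint local system on $\Sh_{K,C}$ is pointwise
perfectoid.

Let $\LL$ be the local system on $Y_0$ given by a $\Gamma_0$-stable lattice in
$\g_{\Q_p}$. The variety $(\Gamma_0\cap K)\backslash D$ is a finite \'etale
cover both of $Y_0$ and of a component of $\Sh_K$, and on it the two local
systems agree after inverting $p$. Hence $\LL$ is pointwise perfectoid. By
Proposition \ref{PropVanishing}, the finite group $H^i_c(Y_0,\sF)$ maps to
zero in the cohomology of some $Y_0(s)$. For $n\gg0$ the group $\Gamma_n$ acts
trivially on the lattice modulo $p^s$, so $Y_n\to Y_0$ factors through
$Y_0(s)$.
\end{proof}

\subsection{The boundary}\label{SubsecBoundary}

Let $j_n:Y_n\to Y_n^*$ be the Baily--Borel compactification. We recall three
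classical facts. For the first two see \cite{BB}, \cite[Chapter III]{AMRT} and
\cite[Chapters 4 and 6]{Pink90}.

\begin{itemize}
\item[(B1)] The $Y_n^*$ are projective varieties with finite transition maps.
One has $Y_n^*=\Gamma_n\backslash\bigsqcup D'$, where $D'$ runs over the
rational boundary components, including $D$. These form finitely many
$\Gamma_n$-orbits. The normalizer of $D'$ is a parabolic $\Q$-subgroup
$\mathbf P$. It acts on $D'$ through a surjection $q:\mathbf P\to\G'$, where
$(\G',D')$ is a Hermitian pair. The image of $D'$ in $Y_n^*$ is the locally
closed subvariety $q(\Gamma_n\cap\mathbf P)\backslash D'$, and its closure
adds only strata of smaller dimension.

\item[(B2)] Let $\mathbf W$ be the unipotent radical of $\mathbf P$, and put
$\Delta_n=\Gamma_n\cap\ker q$. The group $\Delta_n/(\Delta_n\cap\mathbf W)$
acts freely and properly discontinuously on an open convex cone in the center
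$U$ of $\mathbf W(\mathbb R)$. As a Siegel domain, $D$ is open in some
$U_{\mathbb C}\times\mathbb C^k\times D'$. In particular,
$\Delta_n/(\Delta_n\cap\mathbf W)$ has cohomological dimension at most
$\dim_{\mathbb R}U\le d-\dim D'$.

\item[(B3)] The sheaf $\sR^b_n=R^bj_{n*}\Fp$ is constructible. Its stalk at
the image of a point of $D'$ is $H^b(\Delta_n,\Fp)$, and pullback from level
$n$ to level $m$ is restriction to $\Delta_m$; see
\cite[Theorem 4.2.1]{Pink92}. Topologically, this is proper base change for
Zucker's map \cite{Zuc} from the Borel--Serre compactification to $Y_n^*$,
whose fiber at such a point is a $K(\Delta_n,1)$.
\end{itemize}

\begin{lem}\label{LemUnipotent}
Let $(\Delta_n)$ be a $p$-tower in a group $\mathbf H$, let
$\mathbf W\subset\mathbf H$ be a unipotent normal subgroup, and put
$W_n=\Delta_n\cap\mathbf W$. Then
$\varinjlim_nH^*(\Delta_n/W_n,\Fp)\cong\varinjlim_nH^*(\Delta_n,\Fp)$.
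\end{lem}

\begin{proof}
Dividing by the center of $\mathbf W$ and using induction, we may assume that
$\mathbf W$ is a vector group. Then $W_n$ is a lattice, and $W_m\subset pW_n$
for $m\gg n$. So restriction to $W_m$ kills
$H^b(W_n,\Fp)=\bigwedge^b\mathrm{Hom}(W_n,\Fp)$ for $b>0$. Now take the
colimit of the Hochschild--Serre spectral sequences.
\end{proof}

\begin{prop}\label{PropOpen}
We have $\varinjlim_nH^i(Y_n,\Fp)=0$ for $i>d$.
\end{prop}

\begin{proof}
Let $S_n^e\subset Y_n^*$ be the disjoint union of the strata of dimension $e$.
Its preimage under $\pi:Y_m^*\to Y_n^*$ is $S_m^e$. By the Leray spectral
sequence for $j_n$ and the excision sequences, it suffices to show that for
$a+b>d$, all $e$ and $m\gg n$, the composite
\begin{equation}\label{eqComposite}
H^a_c(S_n^e,\sR_n^b)\to H^a_c(S_m^e,\pi^*\sR_n^b)\to H^a_c(S_m^e,\sR_m^b)
\end{equation}
is zero. We have $a>e$ or $b>d-e$.

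Suppose that $a>e$. The components of $S_m^e$ above a stratum
$q(\Gamma_n\cap\mathbf P)\backslash D'$ are permuted transitively by
$\Gamma_n/\Gamma_m$, and one of them is
$q(\Gamma_m\cap\mathbf P)\backslash D'$. The groups
$q(\Gamma_m\cap\mathbf P)$, $m\ge n$, form a $p$-tower in $\G'$. By
Proposition \ref{PropCompact} for $(\G',D')$, the first map in
\eqref{eqComposite} is zero for $m\gg n$.

Suppose that $b>d-e$, and let $\dim D'=e$. Lemma \ref{LemUnipotent} and (B2)
give $\varinjlim_mH^b(\Delta_m,\Fp)=0$. So the finite group
$H^b(\Delta_n,\Fp)$ restricts to zero on $\Delta_m$ for $m\gg n$. One $m$
works for all such $D'$, because they form finitely many $\Gamma_0$-orbits and
the tower is normal in $\Gamma_0$. By (B3), the map $\pi^*\sR^b_n\to\sR^b_m$
then vanishes on $S^e_m$. So the second map in \eqref{eqComposite} is zero.
\end{proof}

\subsection{The vanishing theorem}

\begin{theo}\label{TheoMain}
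Let $(\G,X)$ be any Shimura datum, of dimension $d$. For $i>d$, $s\ge1$ and
$?\in\{\emptyset,c\}$ we have
\[
\varinjlim_{K_p}H^i_?(\Sh_{K^pK_p}(\mathbb C),\Z/p^s)=0.
\]
Consequently $\widetilde H^i(K^p,\Z_p)=\widetilde H^i_c(K^p,\Z_p)=0$ for
$i>d$.
\end{theo}

\begin{proof}
By d\'evissage we may take $s=1$. Choose $K_{p,0}$ such that $K^pK_{p,0}$ is
neat, and a decreasing basis $(K_{p,n})$ of open normal subgroups of it. Put
$K_n=K^pK_{p,n}$, and let $D$ be a component of $X$. For
$g\in\G(\mathbb A^\infty)$, let $\Gamma_{g,n}$ be the image of
$\G(\Q)_+\cap gK_ng^{-1}$ in $\G^{\mathrm{ad}}(\Q)^+$. These groups form a
$p$-tower for the Hermitian pair $(\G^{\mathrm{ad}},D)$.

The space $\Sh_{K_0}(\mathbb C)$ is a finite disjoint union of quotients
$\Gamma_{g,0}\backslash D$ \cite[Section 2.1.2]{Del}. As $K_n$ is normal in
$K_0$, each component of $\Sh_{K_n}(\mathbb C)$ above
$\Gamma_{g,0}\backslash D$ is isomorphic over it to
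$\Gamma_{g,n}\backslash D$. By Propositions \ref{PropCompact} and
\ref{PropOpen}, every class in $H^i_?(\Sh_{K_0}(\mathbb C),\Fp)$ vanishes at
level $K_n$ for $n\gg0$. Since $K_{p,0}$ can be taken arbitrarily small, the
colimit is zero.
\end{proof}

\section{The geometric Sen operator}\label{SecSen}

We end by noting that Lemma \ref{LemExp} also gives \cite[Theorem 1.1.4]{RC}.
The link between the Sen operator and the Kodaira--Spencer map for general de
Rham torsors is the subject of \cite{Howe}, and we claim no novelty for it.

\subsection{Statement and proof}

Let $(\G,X)$ be any Shimura datum. Let $\mathcal S$ be the log adic space over
$L$ of a smooth projective toroidal compactification of $\Sh_{K^pK_p}$ with
normal crossings boundary, and let $\mathcal T$ be its log tangent bundle. The
Lie algebra $\widetilde\g$ of the Galois group of the tower at $p$ contains
$\g=\Lie\G^{\mathrm{der}}_{\Q_p}$. Let $\g_{\ket}$ be the adjoint local system
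on $\mathcal S$, and let $\g_{\dR}$ be the canonical extension of its filtered
connection.

By \cite[Theorems 3.2.12 and 5.3.1]{DLLZ}, \eqref{eqdR} holds for $\g_{\ket}$
and $\g_{\dR}$ with $\OO\mathbb B_{\dR,\log}$ in place of
$\OO\mathbb B_{\dR}$, compatibly with Lie brackets. By
\cite[Section 2.3]{DLLZ}, \eqref{eqOC} holds on logarithmic charts, where one
extracts all roots of the $T_i$ and $\widehat\Z^d$ acts on the $V_i$ through
$\Z_p^d$. These were the only inputs of Lemma \ref{LemExp}, so the lemma holds
for $\g_{\ket}$. Put $\xi_i=T_i\,\partial/\partial T_i$. The statement
involves three maps.

\begin{itemize}
\item The Kodaira--Spencer isomorphism
$\kappa:\mathcal T\to\gr^{-1}\g_{\dR}$ \cite[Section 4]{Har}. The identity
$\theta=\ad\circ\kappa$ holds in the interior, as in the proof of Proposition
\ref{PropCompact}, and hence everywhere by density.

\item The map $\iota:\gr^{-1}\g_{\dR}\otimes\Oh(1)\to\g_{\ket}\otimes\Oh$
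induced by \eqref{eqdR}. It is an isomorphism onto the first step of the
Hodge--Tate filtration, cf.\ \cite[Proposition 7.9]{Sch13}. By the definition
of the Hodge--Tate period map, this step is
$\pi_{\mathrm{HT}}^*\mathfrak n^0$, where $\mathfrak n^0$ is the bundle of
nilpotent radicals on the flag variety.

\item The geometric Sen operator
$\vartheta:\mathcal T\otimes\Oh(1)\to\widetilde\g_{\ket}\otimes\Oh$ of
\cite[Theorem 3.3.4]{RCSen}, written in dual form. It is compatible with
reduction of the structure group. Trivialize Tate twists by $t$. Up to a sign
convention, its defining property is that for a representation $V$, the
element $\vartheta(\xi_i)$ acts on the locally analytic vectors of
$(V_{\ket}\otimes\Oh)(U_\infty)$ as the $i$-th basis vector of $\Lie\Z_p^d$.
\end{itemize}

\begin{theo}
We have $\vartheta=\iota\circ\kappa$. Thus $\kappa$ identifies the dual of
$\vartheta$ with the pullback along $\pi_{\mathrm{HT}}$ of the surjection
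$\widetilde\g^\vee\otimes\OO\to\mathfrak n^{0,\vee}$.
\end{theo}

\begin{proof}
The monodromy group of the tower over a geometric component has Lie algebra
inside $\g$ \cite[Corollary 5.2.4]{DLLZ}, so $\vartheta$ takes values in
$\g_{\ket}\otimes\Oh$. The $\theta_i$ are derivations, so
$\alpha=\exp(\sum V_i\theta_i)$ preserves brackets. By Lemma \ref{LemExp} the
vectors $\alpha(h)$, $h\in H$, have polynomial orbit maps. Differentiating
these gives
\[
[\vartheta(\xi_i),\alpha(h)]=\alpha(\theta_ih)
=[\alpha(\kappa(\xi_i)),\alpha(h)].
\]
The $\alpha(h)$ generate $\g_{\ket}\otimes\Oh$, whose center is trivial. Hence
$\vartheta=\alpha\circ\kappa$. Finally the $\theta_i$ kill
$\gr^{-1}\g_{\dR}$, so $\alpha$ restricts to $\iota$ there.
\end{proof}

\end{document}
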